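\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=3.5cm,right=3.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{Composition operators and Jensen's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Kouroupis's necessary condition for a composition operator with positive characteristic to be compact on the Hardy space $\mathcal{H}^2$ of Dirichlet series. Jensen's formula evaluates the average of the counting function over the infinite polytorus, and it then suffices to test the operator on the monomials $n^{-s}$. The same computation shows exactly which symbols satisfy the condition.
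\end{abstract}
\maketitle

\section{Introduction}
Let $\mathcal{H}^2$ be the Hilbert space of Dirichlet series
$$f(s)=\sum_{n\geq1}\frac{a_n}{n^s},\qquad \norm{f}^2=\sum_{n\geq1}|a_n|^2<+\infty,$$
introduced in \cite{HLS97}, and write $\mathbb{C}_\theta=\{s:\Re s>\theta\}$. The symbols of the bounded composition operators $C_\psi(f)=f\circ\psi$ on $\mathcal{H}^2$ were described by Gordon and Hedenmalm \cite{GH99}. We are concerned with the class $\mathfrak{G}_{\geq1}$ of symbols with positive characteristic. These are the functions
$$\psi(s)=c_0s+\varphi(s),$$
where $c_0\geq1$ is an integer and $\varphi$ is holomorphic with $\Re\varphi\geq0$ in $\mathbb{C}_0$, and is given by a convergent Dirichlet series in some half-plane. The counting function of such a symbol is
$$\mathcal{N}_\psi(w)=\sum_{\substack{\psi(s)=w\\ \Re s>0}}\Re s,\qquad w\in\mathbb{C}_0.$$

Bayart \cite{BAY24} proved that $C_\psi$ is compact if $\mathcal{N}_\psi(w)=o(\Re w)$ as $\Re w\rightarrow0^+$. The converse was obtained by Bailleul \cite{BL15} for finitely valent symbols supported on finitely many primes, and by Brevig and Perfekt \cite{BP22} for symbols supported on one prime. A function-theoretic description of compactness is known in characteristic zero \cite{BP21}, but not in $\mathfrak{G}_{\geq1}$; see \cite{AND26} for a recent account.

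Answering a question from \cite{BAY24}, Kouroupis found a necessary condition that applies to every symbol in $\mathfrak{G}_{\geq1}$. It involves the vertical limits $\psi_\chi$, $\chi\in\mathbb{T}^\infty$, whose definition is recalled in Section~\ref{background}.

\begin{theorem}[{\cite[Theorem~1.3]{K22}}]\label{main}
If $\psi\in\mathfrak{G}_{\geq1}$ and $C_\psi$ is compact on $\mathcal{H}^2$, then
\begin{equation}\label{avcond}
\lim_{\Re w\rightarrow0^+}\int\limits_{\mathbb{T}^\infty}\frac{\mathcal{N}_{\psi_\chi}(w)}{\Re w}\,dm_\infty(\chi)=0.
\end{equation}
\end{theorem}

The proof in \cite{K22} enlarges $\mathcal{H}^2$ by adjoining Beurling primes and shows that compactness passes to the larger space. It then applies a Stanton formula to the reproducing kernels of a new prime. A weak submean value property, derived from boundary estimates for the conformal map onto a rectangle, finishes the argument. Our aim is to replace all of these steps by a direct proof of the following inequality.

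\begin{theorem}\label{estimate}
Let $\psi\in\mathfrak{G}_{\geq1}$ and let $n\geq2$ be an integer. Then
\begin{equation}\label{eq:estimate}
\int\limits_{\mathbb{T}^\infty}\frac{\mathcal{N}_{\psi_\chi}(w)}{\Re w}\,dm_\infty(\chi)\leq\frac{\norm{C_\psi(n^{-s})}^2}{c_0},\qquad 0<\Re w\leq\frac{1}{2\log n}.
\end{equation}
\end{theorem}

A compact operator sends an orthonormal sequence to a null sequence, so Theorem~\ref{main} is immediate from this. In Section~\ref{average} we compute the average counting function by Jensen's formula and Tonelli's theorem. In Section~\ref{proofs} we deduce \eqref{eq:estimate} from the inequality $1-y\leq e^{-y}$. Section~\ref{meaning}, which is not needed for either theorem, identifies the symbols that satisfy \eqref{avcond}.

The ingredients have the following precedents. Our computation is a half-plane version of H.~Cartan's identity in Nevanlinna theory \cite[Chapter~1]{HAY64}, which comes from averaging Jensen's formula over a circle of values. Lemma~\ref{jensenlemma} is a classical type of formula; without its boundary term it gives Bayart's inequality $\mathcal{N}_\psi(w)\leq\Re w/c_0$ from \cite{BAY03}. Absorbing a vertical translation into the Haar measure is also the idea behind \cite[Lemma~4.5]{K22}, where it is applied to the counting function itself. We apply it to the boundary term, which can then be integrated explicitly. Jensen-type formulae for the mean counting function in characteristic zero appear in \cite{BP21,BKP24}. In the disk, testing compactness on monomials is standard \cite{SHAP93}, and an explicit relation between the counting function and the boundary values of the symbol is given in \cite{EK16}.

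\subsection*{Notation}
We put $x^+=\max(x,0)$. Zeros and preimages are always repeated according to multiplicity.

\section{Background material}\label{background}
\subsection{Vertical limits}
The points of the infinite polytorus $\mathbb{T}^\infty$ are identified with the completely multiplicative functions $\chi:\mathbb{N}\rightarrow\mathbb{T}$, and $m_\infty$ is the normalized Haar measure. The functions $\chi\mapsto\chi(k)$, $k\geq1$, are orthonormal in $L^2(m_\infty)$. For $f(s)=\sum_k a_kk^{-s}$ and $\psi\in\mathfrak{G}_{\geq1}$ one defines
$$f_\chi(s)=\sum_{k\geq1}\frac{a_k\chi(k)}{k^s},\qquad\psi_\chi(s)=c_0s+\varphi_\chi(s).$$
The polytorus in \cite{K22} has further coordinates for the Beurling primes. Since $\psi_\chi$ does not depend on them, the integral in \eqref{avcond} is the same. We use two standard facts, see \cite{HLS97,QQ20}.
\begin{enumerate}[(i)]
\item (Bohr) If a somewhere convergent Dirichlet series extends to a bounded holomorphic function in $\mathbb{C}_0$, then it converges uniformly in $\mathbb{C}_\varepsilon$ for every $\varepsilon>0$. The same conclusion holds for the Dirichlet series $\varphi$ of a symbol in $\mathfrak{G}_{\geq1}$ \cite[Section~3]{QS15}.
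\item (Kronecker) Given $\chi$, there are real numbers $t_j$ with $k^{-it_j}\rightarrow\chi(k)$ for every $k$. Consequently, if $f$ converges uniformly in $\mathbb{C}_\varepsilon$, then the series $f_\chi(s)$ converges uniformly on $\mathbb{T}^\infty\times\mathbb{C}_\varepsilon$, and $f(s+it_j)\rightarrow f_\chi(s)$ for $s\in\mathbb{C}_\varepsilon$.
\end{enumerate}
In particular, $\varphi_\chi(s)$ is bounded and continuous on $\mathbb{T}^\infty\times\mathbb{C}_\varepsilon$ for every $\varepsilon>0$, and $\Re\varphi_\chi\geq0$ in $\mathbb{C}_0$. With $\chi_t(k)=k^{-it}$, the definitions give
\begin{equation}\label{flow}
\psi_\chi(s+it)=\psi_{\chi\chi_t}(s)+ic_0t,\qquad t\in\mathbb{R}.
\end{equation}

\subsection{Jensen's formula in the half-plane}
The Green function of $\mathbb{C}_0$ is
\begin{equation}\label{green}
G(z,w)=\log\left|\frac{z+\overline{w}}{z-w}\right|=\frac12\log\left(1+\frac{4\Re z\Re w}{|z-w|^2}\right)\geq0.
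\end{equation}
Put $a=\Re z+\Re w$ and $b=|\Re z-\Re w|$. Then the integral of $G$ along a vertical line is
\begin{equation}\label{line}
\int\limits_{\mathbb{R}}G(z+it,w)\,dt=\int\limits_{\mathbb{R}}\frac12\log\frac{t^2+a^2}{t^2+b^2}\,dt=\int\limits_b^a\int\limits_{\mathbb{R}}\frac{y\,dt}{t^2+y^2}\,dy=2\pi\min(\Re z,\Re w).
\end{equation}

Let $F$ be holomorphic in a neighborhood of $\overline{\mathbb{C}_0}$, with $F(s)\rightarrow1$ as $s\rightarrow\infty$ in $\overline{\mathbb{C}_0}$. Then $F$ has finitely many zeros in $\overline{\mathbb{C}_0}$. If $s_1,\dots,s_N$ are those in $\mathbb{C}_0$, and $x>0$ is not one of them, then
\begin{equation}\label{jensen}
\log\frac{1}{|F(x)|}=\sum_{j=1}^NG(x,s_j)+\frac1\pi\int\limits_{\mathbb{R}}\frac{x}{x^2+t^2}\log\frac{1}{|F(it)|}\,dt.
\end{equation}
This is the usual Jensen formula for $z\mapsto F\left(x\frac{1+z}{1-z}\right)$, which is continuous on the closed unit disk and holomorphic near each of its zeros. Zeros $\alpha$ on the unit circle are allowed, since they can be divided out and $\log|z-\alpha|$ has mean zero on the circle; see the proof of \cite[Theorem~15.18]{R87}.

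\section{The average counting function}\label{average}
Fix $\psi\in\mathfrak{G}_{\geq1}$ and $w\in\mathbb{C}_0$. To stay away from the imaginary axis, we work with
$$\mathcal{N}^{\delta}_{\psi_\chi}(w)=\sum_{\substack{\psi_\chi(s)=w\\ \Re s>\delta}}(\Re s-\delta),\qquad\delta>0,$$
which increases to $\mathcal{N}_{\psi_\chi}(w)$ as $\delta$ decreases to $0$.

\begin{lemma}\label{jensenlemma}
For every $\chi\in\mathbb{T}^\infty$ and $\delta>0$,
\begin{equation}\label{pointwise}
\mathcal{N}^{\delta}_{\psi_\chi}(w)=\frac{\Re w}{c_0}-\frac{1}{2\pi}\int\limits_{\mathbb{R}}G\left(\psi_\chi(\delta+it),w\right)dt.
\end{equation}
\end{lemma}
\begin{proof}
The function $\Psi(s)=\psi_\chi(\delta+s)$ has positive real part in $\mathbb{C}_{-\delta}$, and $\Psi(s)=c_0s+O(1)$ in $\overline{\mathbb{C}_0}$. Hence \eqref{jensen} applies to $F=(\Psi-w)/(\Psi+\overline{w})$, whose zeros in $\mathbb{C}_0$ satisfy $\sum_j\Re s_j=\mathcal{N}^{\delta}_{\psi_\chi}(w)$. After multiplication by $x$, it reads
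$$xG(\Psi(x),w)=\sum_{j=1}^NxG(x,s_j)+\frac1\pi\int\limits_{\mathbb{R}}\frac{x^2}{x^2+t^2}\,G(\Psi(it),w)\,dt.$$
Let $x\rightarrow+\infty$. By \eqref{green}, the left-hand side tends to $2\Re w/c_0$ and $xG(x,s_j)\rightarrow2\Re s_j$. The integral tends to $\int_{\mathbb{R}}G(\Psi(it),w)\,dt$ by monotone convergence.
\end{proof}

Tonelli's theorem and \eqref{pointwise} show that $\mathcal{N}^{\delta}_{\psi_\chi}(w)$ is measurable in $\chi$, and so is its limit $\mathcal{N}_{\psi_\chi}(w)$.

\begin{proposition}\label{cartan}
For every $\delta>0$,
\begin{equation}\label{eq:cartan}
\int\limits_{\mathbb{T}^\infty}\frac{\mathcal{N}^{\delta}_{\psi_\chi}(w)}{\Re w}\,dm_\infty(\chi)=\frac{1}{c_0}\int\limits_{\mathbb{T}^\infty}\left(1-\frac{\Re\psi_\chi(\delta)}{\Re w}\right)^+dm_\infty(\chi).
\end{equation}
\end{proposition}
\begin{proof}
For fixed $t$, the map $\chi\mapsto\chi\chi_t$ preserves $m_\infty$. By \eqref{flow}, Tonelli's theorem and \eqref{line},
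\begin{align*}
\int\limits_{\mathbb{T}^\infty}\int\limits_{\mathbb{R}}G\left(\psi_\chi(\delta+it),w\right)dt\,dm_\infty(\chi)&=\int\limits_{\mathbb{T}^\infty}\int\limits_{\mathbb{R}}G\left(\psi_\chi(\delta)+ic_0t,w\right)dt\,dm_\infty(\chi)\\
&=\frac{2\pi}{c_0}\int\limits_{\mathbb{T}^\infty}\min\left(\Re\psi_\chi(\delta),\Re w\right)dm_\infty(\chi).
\end{align*}
It remains to integrate \eqref{pointwise} over $\mathbb{T}^\infty$ and divide by $\Re w$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofs}
\begin{proof}[\textbf{Proof of Theorem \ref{estimate}}]
The Dirichlet series $g=C_\psi(n^{-s})=n^{-\psi}=\sum_kb_kk^{-s}$ is bounded by $1$ in $\mathbb{C}_0$, so facts (i) and (ii) apply to it. Passing to the limit in $|g(\delta+it_j)|=n^{-\Re\psi(\delta+it_j)}$, we get $|g_\chi(\delta)|=n^{-\Re\psi_\chi(\delta)}$ for $\delta>0$. By Parseval's formula,
\begin{equation}\label{parseval}
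\int\limits_{\mathbb{T}^\infty}n^{-2\Re\psi_\chi(\delta)}\,dm_\infty(\chi)=\sum_{k\geq1}\frac{|b_k|^2}{k^{2\delta}}\leq\norm{C_\psi(n^{-s})}^2.
\end{equation}
Since $1/\Re w\geq2\log n$, we have for every $y\geq0$ that
$$\left(1-\frac{y}{\Re w}\right)^+\leq e^{-y/\Re w}\leq n^{-2y}.$$
Take $y=\Re\psi_\chi(\delta)$. Then \eqref{eq:cartan} and \eqref{parseval} give
$$\int\limits_{\mathbb{T}^\infty}\frac{\mathcal{N}^{\delta}_{\psi_\chi}(w)}{\Re w}\,dm_\infty(\chi)\leq\frac{\norm{C_\psi(n^{-s})}^2}{c_0},$$
and \eqref{eq:estimate} follows by monotone convergence as $\delta\rightarrow0^+$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
The sequence $\{n^{-s}\}_{n\geq1}$ is orthonormal and $C_\psi$ is compact, so $\norm{C_\psi(n^{-s})}\rightarrow0$. By Theorem~\ref{estimate}, this gives \eqref{avcond}, uniformly in $\Im w$.
\end{proof}

\section{Which symbols satisfy the condition?}\label{meaning}
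For almost every $\chi$, the finite limit
$$\rho(\chi)=\lim_{\delta\rightarrow0^+}\Re\varphi_\chi(\delta)=\lim_{\delta\rightarrow0^+}\Re\psi_\chi(\delta)$$
exists. We recall the standard argument, compare \cite[Theorem~2]{SS09}. Let $E$ be the Borel set of characters for which it does not. For each $\chi$, Fatou's theorem for the non-negative harmonic function $\Re\varphi_\chi$ shows that $\chi\chi_t\notin E$ for almost every $t$. Integrating the indicator of $E$ at $\chi\chi_t$ over $(\chi,t)\in\mathbb{T}^\infty\times[0,1]$, we find that $m_\infty(E)=0$.

\begin{theorem}\label{exact}
Let $\psi\in\mathfrak{G}_{\geq1}$. For every $w\in\mathbb{C}_0$,
\begin{equation}\label{eq:exact}
\int\limits_{\mathbb{T}^\infty}\mathcal{N}_{\psi_\chi}(w)\,dm_\infty(\chi)=\frac{1}{c_0}\int\limits_{\mathbb{T}^\infty}\left(\Re w-\rho(\chi)\right)^+dm_\infty(\chi).
\end{equation}
Moreover,
$$c_0\lim_{\Re w\rightarrow0^+}\int\limits_{\mathbb{T}^\infty}\frac{\mathcal{N}_{\psi_\chi}(w)}{\Re w}\,dm_\infty(\chi)=m_\infty\left(\{\rho=0\}\right)=\lim_{n\rightarrow\infty}\norm{C_\psi(n^{-s})}^2.$$
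In particular, \eqref{avcond} holds if and only if $\rho>0$ almost everywhere.
\end{theorem}
\begin{proof}
Let $\delta\rightarrow0^+$ in \eqref{eq:cartan} and in the equality in \eqref{parseval}. Monotone and dominated convergence yield \eqref{eq:exact} and
$$\norm{C_\psi(n^{-s})}^2=\int\limits_{\mathbb{T}^\infty}n^{-2\rho(\chi)}\,dm_\infty(\chi).$$
The functions $(1-\rho/\Re w)^+$ and $n^{-2\rho}$ take values in $[0,1]$. They tend to the indicator of $\{\rho=0\}$ as $\Re w\rightarrow0^+$ and $n\rightarrow\infty$, respectively, and we apply dominated convergence once more.
\end{proof}

Thus \eqref{avcond} is the counterpart of the requirement that a self-map of the disk have boundary values of modulus less than one almost everywhere. This accounts for Bayart's example, recorded in \cite{K22}, of a non-compact operator that satisfies it.

\begin{example}
Let $\psi(s)=s+1-2^{-s}$. Here $\varphi$ is a Dirichlet polynomial with $\inf_{\mathbb{C}_0}\Re\varphi=0$, and for such symbols in $\mathfrak{G}_{\geq1}$ the operator $C_\psi$ is not compact \cite[Theorem~1]{BB17}. On the other hand, $\rho(\chi)=1-\Re\chi(2)$ is positive almost everywhere. If $\Re w=1-\cos\theta$ with $0<\theta\leq\pi$, then \eqref{eq:exact} gives
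$$\int\limits_{\mathbb{T}^\infty}\mathcal{N}_{\psi_\chi}(w)\,dm_\infty(\chi)=\frac{\sin\theta-\theta\cos\theta}{\pi}\sim\frac{2\sqrt2}{3\pi}(\Re w)^{3/2},\qquad\Re w\rightarrow0^+.$$
\end{example}

\end{document}
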